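# Prime factorization of the multidimensional q-Racah polynomials of the tree method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarabotti defined multidimensional q-Racah polynomials as the connection coefficients between the q-Hahn bases of two planar binary trees. We determine, for every pair of trees, how far these coefficients factor. They split along the clique separators of a graph attached to the pair, and the resulting prime factors are not products of functions of fewer parameters. In particular, a product formula in one-variable q-Racah polynomials exists if and only if the graph is chordal. We also count these pairs and treat the classical Racah case.

## 1. Introduction

### 1.1 Setting

Fix $h\ge2$ and $0<q<1$. We identify a planar binary tree having $h$ leaves with a triangulation $T$ of the convex polygon on $V=\{0,\dots,h\}$. The node whose two subtrees have leaves $i+1,\dots,j$ and $j+1,\dots,k$ is the triangle $ijk$. A transplantation of an edge is then a flip of a diagonal.

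Write the parameters as $q\alpha_i=z_i/z_{i-1}$. A *labelling* is a map $c:T\to\mathbb N$, with total $|c|$. For an edge $ij$ of $T$, let $c_{ij}$ be the sum of the labels of the triangles with vertices in $[i,j]$. For $x\in\mathbb N^h$ put $x_{ij}=x_{i+1}+\dots+x_j$. The polynomials of [1] are

$$Q^T_c(x)=\prod_{t=ijk\in T}q^{-c_{jk}x_{ij}}\,Q_{c(t)}\Big(x_{ij}-c_{ij};\,q^{2c_{ij}-1}\tfrac{z_j}{z_i},\,q^{2c_{jk}-1}\tfrac{z_k}{z_j},\,x_{ik}-c_{ij}-c_{jk}\Big),\tag{1}$$

where

$$Q_m(x;a,b,L)=q^{-mL+m^2/2}\frac{(q;q)_L}{(q;q)_{L-m}}\;{}_3\phi_2\!\left(\begin{matrix}q^{-m},abq^{m+1},q^{-x}\\ aq,q^{-L}\end{matrix};q,q\right).$$

By convention $Q_c^T(x)=0$ unless $x_{ij}\ge c_{ij}$ for all edges of $T$. We use two published results, valid for $0<q\alpha_i<1$.

**(S1)** [1, Theorem 5.3]. The $Q^T_c$ with $|c|\le N$ form an orthogonal basis of the functions on $\{|x|=N\}$, for a weight independent of $T$. Their squared norms are products and quotients of monomials and of q-shifted factorials of monomials. For two trees $T,S$ and $|c|=n$,

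$$Q^T_c=\sum_{|d|=n}r^{T,S}(c,d)\,Q^S_d,$$

with coefficients independent of $N$. These coefficients are the *multidimensional q-Racah polynomials*. They are rational functions of the $\alpha_i$.

**(S2)** (Dunkl [2]; [1, Theorem 6.3]). Let $T=\{013,123\}$, $S=\{012,023\}$, $c(123)=j$ and $d(012)=i$. Then

$$r^{T,S}(c,d)=q^{-i(n-i)}\frac{(q^{n-i+1},\alpha_1\alpha_2\alpha_3q^{n+2};q)_i}{(q,\alpha_1\alpha_2q^{i+1};q)_i}\;{}_4\phi_3\!\left(\begin{matrix}q^{-i},\alpha_1\alpha_2q^{i+1},q^{-j},\alpha_2\alpha_3q^{j+1}\\ \alpha_2q,\ \alpha_1\alpha_2\alpha_3q^{n+2},\ q^{-n}\end{matrix};q,q\right).$$

### 1.2 Previous results

Section 8 of [1] expresses $r^{T,S}$ as a product of one-variable q-Racah polynomials whenever $S$ is reached from $T$ by right-to-left transplantations. Such pairs are comparable in the Tamari order. The two combs give the Gasper–Rahman polynomials [3]. The derivation is valid when no diagonal is created and later removed. Otherwise a summation is missing, and we show in §5 that it cannot always be eliminated.

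Genest, Iliev and Vinet [4] identified the Gasper–Rahman polynomials with particular $3nj$-symbols of $su_q(1,1)$. For $q=1$, Iliev and Xu [5] and Crampé and coauthors [6, 7] expressed further connection coefficients, including ones with permuted leaves, as products or sums of products of Racah polynomials. Baseilhac and Crampé [8] recently studied bivariate overlap coefficients of q-Racah type.

For general coupling schemes, the classical rule of Yutsis, Levinson and Vanagas [9] says that a recoupling coefficient factors when its cubic graph has a nontrivial cut of at most three edges. Symbols without such a cut are customarily called irreducible. I know of no earlier proof that they cannot factor in some other way.

### 1.3 New results

Let $\Gamma=\Gamma(T,S)$ be the graph on $V$ formed by all edges of $T$ and $S$. A *piece* is a maximal vertex set whose induced subgraph cannot be disconnected by deleting a (possibly empty) clique. Let $\kappa$ be the largest size of a piece. Let $\delta$ be the number of diagonals of $T$ that are not in $S$.

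A *monomial* means a constant times a Laurent monomial in the $\alpha_i$. The *rank* of a rational function is the largest dimension of the Newton polytope of an irreducible factor of its reduced numerator or denominator. Constants have rank $0$. The rank of a product is at most the largest rank of a factor. Newton polytopes add under multiplication, so any rational function of $k$ monomials has rank at most $k$.

**Theorem A.** Let $T\ne S$.

1. Each nonzero $r^{T,S}(c,d)$ is a power of $q$ times a product, over the pieces $W$, of one connection coefficient for a pair of triangulations of $W$. In that coefficient the $z_w$ are multiplied by powers of $q$. Hence $\operatorname{rank} r^{T,S}(c,d)\le\kappa-1$.
2. There are labellings $c,d$ such that $\operatorname{rank} r^{T,S}(c,d)=\kappa-1$ for all but finitely many $q$.

Part 1 is the Yutsis rule in the present setting. Part 2, its converse, is the main new result. It excludes every product formula whose factors are rational functions of fewer than $\kappa-1$ monomials.

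A *q-Racah product* is a product of a monomial, factors $(1-\mu)^{\pm1}$, and factors

$${}_4\phi_3\!\left(\begin{matrix}q^{-i},\mu_1\mu_2q^{i+1},q^{-j},\mu_3\mu_4q^{j+1}\\ \mu_1q,\ \mu_2\mu_4q,\ \mu_3q\end{matrix};q,q\right),\qquad i,j\in\mathbb N,$$

where the $\mu$'s are monomials. All these data, including the number of factors, may depend arbitrarily on the labels and on $q$.

**Theorem B.** The following are equivalent.

- (a) For every $q$, all $r^{T,S}(c,d)$ are q-Racah products.
- (b) The same holds for infinitely many $q$.
- (c) $\kappa\le4$.
- (d) $\Gamma$ is chordal, that is, it has no induced cycle of length at least $4$.
- (e) $T$ and $S$ are joined by $\delta$ flips, in either direction.

When they hold, Theorem A(1) gives a formula with $\delta$ q-Racah factors.

**Theorem C.** Let $a_h$ count the ordered pairs of trees with $h$ leaves that satisfy Theorem B, with $a_1=1$. The series $Z(y)=\sum a_hy^h$ is determined by $Z=y+Z^2F(Z)$, where $F(x)=1+2u+w$ and

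$$u=x(1+4u+3u^2+w),\qquad w=2x(u+3u^2+u^3+w+3uw).\tag{2}$$

Thus $a_h=1,1,4,25,188,1554,\dots$, and $10\le\lim a_h^{1/h}\le12$.

There are $2(4h-3)!/(h!\,(3h-1)!)$ Tamari intervals [10], with growth rate $256/27<9.5$. So Theorem B gives a product formula for exponentially more pairs than [1] considers. All pairs together have growth rate $16$, so almost all pairs have no such formula.

Theorem D in §7 is the analogue of Theorem A for ordinary Racah polynomials. As in [1], the order of the leaves is fixed throughout.

## 2. The factorization

Suppose that two triangulations $T,M$ contain the sides of a subpolygon $X=\{v_0<\dots<v_k\}$ and agree outside it. We then say that they *differ only inside $X$*, and write $T_X,M_X$ for their restrictions. Given $c$, put

$$\nu_a=\sum_{1\le b\le a}c_{v_{b-1}v_b},\qquad z'_{v_a}=q^{2\nu_a}z_{v_a},\qquad \nu(t)=\nu_a\ \text{ if }\min t=v_a.$$

**Lemma 1.** We have $r^{T,M}(c,m)=0$ unless $m=c$ outside $X$. In that case

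$$r^{T,M}(c,m)=q^{\sum_{M_X}m(t)\nu(t)-\sum_{T_X}c(t)\nu(t)}\;r^{T_X,M_X}(c',m';z'),$$

where $c',m'$ are the restricted labellings.

*Proof.* Put $y_a=x_{v_{a-1}v_a}-c_{v_{a-1}v_a}$. The factor of a triangle $v_av_bv_e$ in (1) equals its factor in $Q^{T_X}_{c'}(y;z')$, multiplied by $q$ to the power

$$-c'_{v_bv_e}(\nu_b-\nu_a)-(\nu_e-\nu_b)\,x_{v_av_b}.$$

Sum these exponents over $T_X$. The first terms give $-\sum c(t)\nu(t)$, because the left intervals of the nodes having $t$ in their right subtree tile $[v_0,\min t]$. The second terms give $-\sum_{a<b}x_{v_{a-1}v_a}c_{v_{b-1}v_b}$, because any two leaves are separated at exactly one node.

The factors of triangles outside $X$ depend on $c'$ only through $|c'|$. Therefore

$$Q^T_c(x)=q^{-\sum_{T_X}c(t)\nu(t)}\,Q^{T_X}_{c'}(y;z')\,\Phi(x),$$

where $\Phi$ depends only on $|c'|$ and the data outside $X$. The same holds for $M$. Now apply (S1) to $T_X,M_X$. ∎

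Call $(T,S)$ *prime* if $T$ and $S$ share no diagonal and every 3-clique of $\Gamma$ is a triangle of $T$ or of $S$.

**Lemma 2.** If $(T,S)$ is not prime, there are a triangulation $M$ and subpolygons $X,Y\subsetneq V$ with the following properties.

1. $X\cup Y=V$, the set $X\cap Y$ is a clique, and every edge of $\Gamma$ lies in $X$ or in $Y$.
2. $T,M$ differ only inside $X$, and $M,S$ differ only inside $Y$.
3. The graphs of $(T_X,M_X)$ and $(M_Y,S_Y)$ are the subgraphs of $\Gamma$ induced on $X$ and $Y$. Their values of $\delta$ add up to $\delta(T,S)$.
4. At most one labelling $m$ of total $n$ equals $c$ outside $X$ and $d$ outside $Y$. If there is none, $r^{T,S}(c,d)=0$. Otherwise

$$r^{T,S}(c,d)=r^{T,M}(c,m)\,r^{M,S}(m,d).\tag{3}$$

*Proof.* If there is a common diagonal, let $X,Y$ be the polygons on its two sides. Let $M$ agree with $S$ on $X$ and with $T$ on $Y$.

Otherwise take a 3-clique $\tau\notin T\cup S$. Each side of $\tau$ that is a diagonal belongs to exactly one of $T,S$ and cuts off a subpolygon, its *cap*. Both kinds occur, since $\tau\notin T\cup S$. Let $X$ consist of $\tau$ and the caps cut off by diagonals of $S$. Let $Y$ consist of $\tau$ and the caps cut off by diagonals of $T$. Let $M$ contain $\tau$, agree with $S$ on the caps in $X$, and agree with $T$ on the caps in $Y$.

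Properties 1–3 follow from the construction. In the second case the two new pairs again have no common diagonal, and $(|X|-3)+(|Y|-3)=|V|-3$. At most one triangle of $M$ lies in both $X$ and $Y$, which gives the uniqueness of $m$. By Lemma 1, only this $m$ can contribute to $\sum_m r^{T,M}(c,m)r^{M,S}(m,d)$. ∎

For a prime pair with $h\ge3$, glue $T$ and $S$ along the boundary, as in [11]. This gives a simplicial sphere $\Sigma$ with graph $\Gamma$, in which every 3-cycle is a face. It is standard that such a graph is $K_4$ or is 4-connected. A 4-clique would be the whole sphere, so $\Gamma$ has no clique separator. Since $K_5$ is not planar, **no prime pair has exactly five vertices**.

*Proof of Theorem A(1).* Apply Lemma 2 until all pairs are prime. A vertex set with no clique separator lies in $X$ or $Y$ at each step, and hence lies in a terminal polygon. No terminal polygon lies in a separator $X\cap Y$: those arising after a split along a 3-clique have at least four vertices. So the terminal polygons are exactly the pieces. Equation (3) and Lemma 1 give the formula. The factor of $W$ is a rational function of $|W|-1$ monomials. ∎

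## 3. Reduction to products of linear forms

Let $\mathbb K=\mathbb C(z_0,\dots,z_h)$ and $\Lambda=\mathbb C[(z_i-z_j)^{\pm1}:i\ne j]$. Ranks may be computed in the $z_i$, since passing to the $\alpha_i$ is dehomogenization followed by an invertible monomial substitution.

Call $f\in\mathbb K^V$ *affine* if $f_i=a+bz_i$ for some $a,b\in\mathbb K$. Put

$$\phi_{ij}^k(f)=f_i+\frac{z_k-z_i}{z_j-z_i}(f_j-f_i),\qquad \ell_{ijk}(f)=f_k-\phi^k_{ij}(f).$$

The form $\ell_t$ vanishes exactly when $f$ is affine on $t$. Such collinearity forms also underlie the hypertree divisors of [12]. Two values determine an affine function, which gives:

**(R)** If a set of triangles is connected through shared edges and their forms vanish at $f$, then $f$ is affine on their vertices.

By counting dimensions, the forms of a triangulated polygon are a basis of the dual of the space of functions on its vertices modulo affine functions. Solving triangle by triangle shows that the form of any triple of its vertices has coordinates in $\Lambda$ in this basis. Define $P^{T,S}(c,d)\in\Lambda$ by

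$$\prod_{t\in T}\ell_t^{c(t)}=\sum_dP^{T,S}(c,d)\prod_{s\in S}\ell_s^{d(s)}.\tag{4}$$

These coefficients are homogeneous of degree $0$ in $z$. They are multivariate Krawtchouk functions of Griffiths' type [13].

**Lemma 3.** The coefficient $r^{T,S}(c,d)$ is rational in $(q,z)$ and regular at $q=1$, with value $P^{T,S}(c,d)$.

*Proof.* Keep $z$ fixed and put $\zeta=(z_k-z_i)/(z_j-z_i)$. As $q\to1$, the factor $Q_m(x;a,b,L)$ of the triangle $ijk$, divided by $(1-q)^m$, tends to

$$K_m(x,L)=\frac{L!}{(L-m)!}\,{}_2F_1(-m,-x;-L;\zeta).$$

The binomial theorem gives

$$\sum_{x=0}^LK_m(x,L)\frac{u^xw^{L-x}}{x!\,(L-x)!}=\frac{(u+w)^{L-m}}{(L-m)!}\,(u+w-\zeta u)^m.$$

For $u=f_j-f_i$ and $w=f_k-f_j$ we have $u+w-\zeta u=\ell_{ijk}$. Let $\bar Q^T_c=\lim(1-q)^{-n}Q^T_c$. Induction from the leaves to the root yields

$$\sum_{|x|=N}\bar Q^T_c(x)\prod_i\frac{(f_i-f_{i-1})^{x_i}}{x_i!}=\frac{(f_h-f_0)^{N-n}}{(N-n)!}\prod_{t\in T}\ell_t^{c(t)}.$$

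In particular, the $\bar Q^S_d$ with $|d|=n$ are linearly independent. The values of $q^{-n/2}(1-q)^{-n}Q^T_c$ are rational in $(q,z)$ and regular at $q=1$, and likewise for $S$. Cramer's rule finishes the proof. ∎

**Lemma 4.** Let $R\in\mathbb C(q,z)$ be regular and nonzero at $q=1$, and let $R(1,z)$ have rank $\rho\ge1$. Then $R(q_0,z)$ has rank at least $\rho$ for all but finitely many $q_0$.

*Proof.* Write $R=R_1/R_2$, with polynomials of degree at most $e$ in $z$ that are nonzero at $q=1$. In the projective space of polynomials of degree at most $e$, let $\mathcal L$ be the set of those of rank less than $\rho$.

The set $\mathcal L$ is Zariski closed. Indeed, it is a finite union of images, under multiplication, of products of projective spaces. Each of these spaces consists of the polynomials supported on a fixed set of exponents of affine dimension less than $\rho$.

Consider the closed set of $(q_0,G_1,G_2)\in\mathbb C\times\mathcal L^2$ for which $R_1(q_0)G_2$ and $R_2(q_0)G_1$ are linearly dependent. Its projection to $\mathbb C$ is Zariski closed. The projection contains every $q_0$ at which the rank is less than $\rho$, and it omits $1$. So it is finite. ∎

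For $\omega\in\mathbb C^V$ put $\partial_\omega=\sum\omega_i\,\partial/\partial z_i$ and $\theta_\omega=\sum\omega_iz_i\,\partial/\partial z_i$. Write $\partial_A$ when $\omega$ is the indicator of $A\subseteq V$. We will use:

**(D)** If $R\ne0$ and $\partial_\omega R=0$, then $\partial_\omega G=0$ for each irreducible factor $G$ of the reduced numerator or denominator of $R$.

Indeed, the logarithmic derivative shows that $G$ divides $\partial_\omega G$, which has smaller degree.

Call an irreducible polynomial $G$ *full* if $\partial_AG\neq0$ for all $\emptyset\ne A\subsetneq V$.

**Lemma 5.** A full factor $G$ of a nonzero $P^{T,S}(c,d)$ has a Newton polytope of dimension $h$.

*Proof.* The polynomial $G$ is homogeneous, and $\partial_VG=0$ by (D). If the dimension is less than $h$, then $\theta_\omega G\in\mathbb CG$ for some nonconstant $\omega$.

We have $[\partial_\xi,\theta_\omega]=\partial_{\xi\omega}$, with the coordinatewise product. Hence $\partial_{\omega^k}G=0$ for all $k\ge0$. By interpolation, $\partial_AG=0$ for a level set $A$ of $\omega$. This contradicts fullness. ∎

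## 4. Prime pairs have a full factor

**Proposition 6.** If $(T,S)$ is prime and $h\ge3$, the reduced numerator of some nonzero $P^{T,S}(c,d)$ has a full factor.

We will find a family of coefficients that is linear in some of the labels. We then choose the other labels so that, for every nonempty proper $A$, the ratios within the family are not all killed by $\partial_A$.

Choose a vertex $v$ lying in only one triangle $s_0$ of $S$. Let $t_1,\dots,t_p$ be the triangles of $T$ at $v$. The remaining faces of $\Sigma$ form a disc $H=S_0\sqcup T_0$, with $S_0\subset S$ and $T_0\subset T$. Its boundary $C$ is the cycle of neighbours of $v$. Call its other vertices *inner*.

Let $E$ be $\mathbb K^{V\setminus v}$ modulo affine functions, so $\dim E=h-2$. A subset of $H$ is a *basis* if its forms are a basis of $E^*$. In particular, $S_0$ is a basis.

For a face $t=\{v,b,b'\}$ put $\phi_t=\phi^v_{bb'}$. Rescale $\ell_t$ to be $f_v-\phi_t$. This changes $P^{T,S}(c,d)$ only by a unit of $\Lambda$. Then

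$$\ell_{t_i}=\ell_{s_0}+\eta_i,\qquad \eta_i=\phi_{s_0}-\phi_{t_i}\in E^*.\tag{5}$$

### Step 1. Connectivity

If $\Gamma=K_4$, then $H$ is a single triangle. Otherwise $C$ has at least four vertices. It has no chord, because a chord and $v$ would span a 3-cycle that is not a face. So every edge shared by two faces of $H$ has an inner end. It follows that the inner vertices induce a connected graph, and that each vertex of $C$ has an inner neighbour.

Join $s\in S_0$ to $t\in T_0$ if $\ell_s$ occurs in the expansion of $\ell_t$ in the basis $S_0$. *This bipartite graph is connected.*

Suppose not. Then $H$ splits into two nonempty parts with independent spans, and every minimal dependent set lies in one part. The $k$ faces at an inner vertex form a minimal dependent set: they involve $k+1$ vertices, and omitting any one leaves a triangulated polygon. So faces that share an edge lie in the same part. This is impossible in a disc.

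### Step 2. Changing exponents

Call $\sigma\in\mathbb Z^H$ *admissible* if $\sum\sigma_s=1-h$ and $B=\{s:\sigma_s<0\}$ is a basis. For $\eta\in E^*$ define

$$\Xi_\sigma(\eta)=\text{the coefficient of }\prod_{s\in B}\ell_s^{-1-\sigma_s}\ \text{ in }\ \eta\prod_{s\in H\setminus B}\ell_s^{\sigma_s},$$

the expansion being in the basis $B$. This is a residue of Aomoto–Gelfand type; compare [14]. Say that $\sigma$ *detects* $A$ if

$$\Xi_\sigma(\eta_i)\,\partial_A\Xi_\sigma(\eta_j)-\Xi_\sigma(\eta_j)\,\partial_A\Xi_\sigma(\eta_i)\ne0\quad\text{for some }i,j.$$

The condition is unchanged if all $\Xi_\sigma(\eta_i)$ are multiplied by one nonzero element of $\mathbb K$.

**Lemma 7.** Let $\sigma$, with basis $B$, detect $A$. Suppose that $b\in B$, $t\in H\setminus B$, and $\ell_b$ occurs in the expansion of $\ell_t$ in $B$. Put $\sigma(k)=\sigma+k(e_t-e_b)$. For all large $|k|$, the vector $\sigma(k)$ is admissible and detects $A$. Its basis is $B$ for $k>0$, and $(B\setminus b)\cup t$ for $k<0$.

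*Proof.* The claims about admissibility and bases are immediate. Use the coordinates $x=\ell_b$ and $y=(\ell_s)_{s\in B\setminus b}$. Write $\ell_t=u(x+\rho(y))$, with $u\in\mathbb K^\times$ and $\rho$ linear. Expand

$$\Omega_k=\eta_i\prod_{s\in H}\ell_s^{\sigma(k)_s}=\Omega_0\,u^k(1+\rho/x)^k$$

by the binomial series. Let $\operatorname{Res}$ denote the coefficient of $(x\prod y_s)^{-1}$. Since $\Omega_0$ is a Laurent polynomial, only boundedly many terms of the series contribute. Thus $\operatorname{Res}\Omega_k=u^k\pi_i(k)$ for all $k\in\mathbb Z$, where $\pi_i\in\mathbb K[k]$.

For $k\ge0$ we have $\operatorname{Res}\Omega_k=\Xi_{\sigma(k)}(\eta_i)$.

For $k\ll0$, the function $\Omega_k$ is a Laurent polynomial in $\ell_t$ and $y$. The coefficient of $x^{-1}$ in the expansion of $\ell_t^j$ is $u^{-1}$ if $j=-1$, and is $0$ for every other integer $j$. Hence $\operatorname{Res}\Omega_k=u^{-1}\Xi_{\sigma(k)}(\eta_i)$.

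In both ranges, $(\Xi_{\sigma(k)}(\eta_i))_i$ is a nonzero multiple of $(\pi_i(k))_i$. For some $i,j$, the polynomial $\pi_i\partial_A\pi_j-\pi_j\partial_A\pi_i$ is nonzero at $k=0$. It therefore has finitely many zeros. ∎

### Step 3. Every nonempty proper $A$ is detected

Call $g\in E$ a *corner* if it belongs to the dual basis of some basis $B$. Suppose $g$ is dual to $b\in B$. Take $\sigma=-2$ at $b$, $\sigma=-1$ on $B\setminus b$, and $\sigma=0$ elsewhere. Then $\Xi_\sigma(\eta)=\eta(g)$.

If this $\sigma$ does not detect $A$, then by (5) the derivation $\partial_A$ kills every well-defined ratio of two differences $\phi_t(g)-\phi_{t'}(g)$. Choose $a$ so that exactly one of $a,v$ lies in $A$. Then $\partial_A(z_v-z_a)\ne0$. By (D), it suffices to find a corner for which such a ratio has $z_v-z_a$ as a factor in lowest terms.

We produce corners as follows. Let $H'\subset H$ have its vertices in $U\subseteq V\setminus v$. Suppose the solutions on $U$ of $\ell_t=0$ $(t\in H')$ are spanned by the affine functions and one nonaffine function $g_0$. *Then some corner restricts to a nonzero multiple of $g_0$, modulo affine functions.* To see this, extend a maximal independent subset of $H'$ to a basis. The dual vectors of the added elements span the common kernel of $H'$ in $E$. That kernel contains an extension of $g_0$, so one of these vectors is nonaffine on $U$.

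**Case 1: $a\in C$.** Take $U=V\setminus v$, let $H'$ be the faces of $H$ that avoid $a$, and let $g_0$ be the indicator of $a$. For $K_4$ the hypothesis is clear. Otherwise, as $C$ has no chord, $H'$ is a disc on $U\setminus a$, and (R) applies.

Let $t=\{v,a,b\}$ and $t'=\{v,a,b'\}$ be the faces on the edge $va$. Let $t''$ be a face at $v$ that avoids $a$. At $g_0$ we have

$$\phi_t=\frac{z_v-z_b}{z_a-z_b},\qquad\phi_{t'}=\frac{z_v-z_{b'}}{z_a-z_{b'}},\qquad\phi_{t''}=0.$$

The required ratio is

$$\frac{\phi_t-\phi_{t'}}{\phi_t-\phi_{t''}}=\frac{(z_v-z_a)(z_b-z_{b'})}{(z_v-z_b)(z_a-z_{b'})}.$$

**Case 2: $a$ is inner.** Here $\Gamma$ is 4-connected. By Menger's theorem there are four paths $\Pi_1,\dots,\Pi_4$ from $a$ to $C$, disjoint except at $a$. We may assume they meet $C$ only in their ends $b_1,\dots,b_4$, listed in cyclic order. They cut $H$ into four closed discs, which we call sectors. Choose the paths so that the arc $b_2b_3$ is as short as possible.

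This arc is a single edge. If it contained another vertex $w$, Step 1 would give a path from $w$ to $a$ through inner vertices. That path first meets the $\Pi_i$ on $\Pi_2$ or $\Pi_3$. Rerouting that one to end at $w$ would shorten the arc.

Let $H'$ be the union of the sector $H_{12}$ between $\Pi_1,\Pi_2$ and the sector $H_{34}$ between $\Pi_3,\Pi_4$. Let $U$ be its vertex set. The two sectors meet only at $a$. By (R), the hypothesis holds with

$$g_0(i)=0\ \text{ on }H_{12},\qquad g_0(i)=z_i-z_a\ \text{ on }H_{34}.$$

Take faces $t,t',t''$ at $v$ whose opposite edges lie on the arcs $b_1b_2$, $b_3b_4$, $b_2b_3$ respectively. At $g_0$,

$$\phi_t=0,\qquad\phi_{t'}=z_v-z_a,\qquad\phi_{t''}=\frac{(z_{b_3}-z_a)(z_v-z_{b_2})}{z_{b_3}-z_{b_2}}.$$

The ratio $(\phi_{t'}-\phi_t)/(\phi_{t''}-\phi_t)$ has the required factor.

### Step 4. One vector detects every $A$

Any basis can be turned into $S_0$ by single exchanges. By Step 3 and Lemma 7 with $k\ll0$, each nonempty proper $A$ is therefore detected by some $\sigma^A$ with basis $S_0$.

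List the vectors $e_t-e_s$ of the edges $st$ in Step 1 as $\epsilon_1,\epsilon_2,\dots$. By connectivity they generate the lattice of integer vectors with sum zero. So we can write $\sigma^A=\sigma^0+\sum_jn^A_j\epsilon_j$, with a fixed $\sigma^0$ and integers $n_j^A$.

By Lemma 7, choose $N_1$ so large that $\sigma^A+(N_1-n_1^A)\epsilon_1$ detects $A$, for every $A$. Starting from these vectors, choose $N_2$ in the same way for $\epsilon_2$, and continue. At the end all the vectors equal $\sigma=\sigma^0+\sum N_j\epsilon_j$. This $\sigma$ has basis $S_0$ and detects every nonempty proper $A$.

### Step 5. Conclusion

For positive integers $k_1,\dots,k_p$ define labellings of equal total by

$$c(t)=\sigma_t\ \ (t\in T_0),\qquad c(t_i)=k_i,$$

$$d(s)=-1-\sigma_s\ \ (s\in S_0),\qquad d(s_0)=\sum_i k_i-1.$$

By (4) and (5),

$$P^{T,S}(c,d)=\sum_ik_i\,\Xi_\sigma(\eta_i).$$

Write $\Xi_\sigma(\eta_i)=\gamma G_i$, where the $G_i\in\mathbb C[z]$ have no common factor and the denominator of $\gamma$ is a product of differences $z_i-z_j$.

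The polynomial $G=\sum k_iG_i$ is irreducible in $\mathbb C[k,z]$. For each nonempty proper $A$, the derivative $\partial_AG$ is nonzero because $\sigma$ detects $A$. It has smaller degree in $z$, so it is coprime to $G$.

Coprimality persists when $k$ is specialized outside a proper algebraic subset. Indeed, for each $j$ the ideal $(G,\partial_AG)$ contains a nonzero polynomial free of $z_j$, and it is enough that these remain nonzero. Choose positive integers $k_i$ for which every $\partial_AG$ remains nonzero and coprime to $G$.

Then $G$ is nonconstant. An irreducible factor of $G$ killed by $\partial_A$ would divide $\partial_AG$, so every irreducible factor is full. The differences $z_i-z_j$ are not full, so nothing cancels against $\gamma$. This proves Proposition 6. ∎

## 5. Proofs of Theorems A(2) and B

*Proof of Theorem A(2).* Since $T\ne S$ and $\delta$ is additive, $\kappa\ge4$. We claim that some nonzero $P^{T,S}(c,d)$ has an irreducible numerator factor with Newton polytope of dimension $\kappa-1$. For prime pairs this is Proposition 6 together with Lemma 5.

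Otherwise split the pair by Lemma 2. Suppose a largest piece lies in $X$; the other case is symmetric. By induction, choose suitable labellings of $T_X$ and $M_X$, and extend them by zero to $c$ and $m$. The matrix $P^{M,S}$ is invertible, so $P^{M,S}(m,d)\ne0$ for some $d$. At $q=1$, equation (3) and Lemma 1 give

$$P^{T,S}(c,d)=P^{T_X,M_X}(c',m')\,P^{M,S}(m,d).$$

Both factors lie in $\Lambda$, so the required irreducible factor survives. This proves the claim. Lemmas 3 and 4 and part 1 now give the theorem. ∎

*Proof of Theorem B.* Clearly (a) implies (b).

(b)⇒(c). A q-Racah product has rank at most $4$. By Theorem A(2), $\kappa\le5$. No piece has five vertices.

(c)⇒(a). A three-vertex piece contributes the factor $1$. There are $\delta$ four-vertex pieces. Each contributes either (S2) or a coefficient of the inverse transformation, which by orthogonality is

$$r^{S,T}(d,c)=r^{T,S}(c,d)\,\|Q^S_d\|^2/\|Q^T_c\|^2.$$

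Both are q-Racah products, by (S1).

(c)⇔(d). An induced cycle has no clique separator, so it lies in a piece. Pieces with at most four vertices are complete graphs. A larger piece contains the chordless cycle $C$ of Step 1.

(c)⇒(e). Use induction and Lemma 2, passing from $T$ to $M$ to $S$.

(e)⇒(a). Each of the $\delta$ flips must remove a diagonal of $T$ not in $S$ and create a diagonal of $S$. By Lemma 1, a flip preserves the numbers $c_{ij}$ on the edges it leaves in place. Hence $c$ and $d$ determine all intermediate labellings. The product of the $\delta$ connection matrices has at most one nonzero term in each entry. ∎

**Example.** Consider the right-to-left transplantations

$$1(2((34)5))\to1((2(34))5)\to1(((23)4)5)\to(1((23)4))5\to((1(23))4)5.$$

The first tree has diagonals $15,25,24$, and the last has diagonals $13,03,04$. Their graph is the octahedron, so $\kappa=6$. The pair satisfies the hypothesis of [1, §8], yet by Theorem B it has no q-Racah product formula.

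In the other direction, $1((23)4)$ and $(12)(34)$ are not Tamari comparable, but they do have such a formula.

## 6. Proof of Theorem C

Call a pair *reduced* if it has no common diagonal. Let $F(x)$ count reduced chordal pairs with weight $x^{h-2}$, including the single triangle.

Cut a chordal pair along its common diagonals. The cell on the side $0h$ is a reduced chordal pair. Each of its other sides carries either a leaf or an arbitrary chordal pair. This gives $Z=y+Z^2F(Z)$.

Classify reduced chordal pairs by the triangle $0bh\in T$. Let $u$ count those in which a prescribed one of $0b,bh$ is a diagonal and the other is not. Let $w$ count those in which both are diagonals. Then $F=1+2u+w$. By symmetry, the same series apply to any boundary side and to either member of the pair.

By Lemma 2, a reduced chordal pair with $h\ge3$ consists of $h-2$ four-vertex pieces, glued along triangles in a tree pattern. The triangle $0bh$ lies in exactly one piece $W$. Suppose its fourth vertex $p$ satisfies $0<p<b$.

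Each of the other triangles $0ph$, $0pb$, $pbh$ of $W$ carries a branch. The branch is a reduced chordal pair, possibly just that triangle. The sides $0p,pb,bh$ cut off three caps. The vertices of a nonempty cap outside $W$ are connected by polygon sides, so they belong to a single branch. The triangle of that branch contains the side that cuts off the cap.

Conversely, any such assignment of caps and choice of branches glues to a reduced chordal pair, by reversing Lemma 2. A branch that receives zero, one or two prescribed caps has weight $1$, $u$ or $w$ respectively. Summing over the assignments gives

$$\begin{aligned}
x\big[(1+u)(1+2u)+u+u^2+w\big]&\quad\text{if the cap on }bh\text{ is empty},\\
x\big[(1+u)(u+u^2+w)+u^2+2uw\big]&\quad\text{otherwise}.
\end{aligned}$$

The first expression is $u$. The second is $w/2$, since $p$ may also lie between $b$ and $h$. This proves (2). It gives $F=1+2x+10x^2+60x^3+392x^4+\cdots$.

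The equation for $Z$ implies $a_{h+k}\ge a_ha_k$, so $\lim a_h^{1/h}$ exists.

*Upper bound.* At $x=1/10$ and $(u,w)=(1/4,1/6)$, the right sides of (2) are less than $1/4$ and $1/6$. Iteration from zero gives $F(1/10)\le5/3$. Since $\frac1{12}+\frac1{100}\cdot\frac53=\frac1{10}$, iteration also gives $Z(1/12)\le1/10$. So the growth rate is at most $12$.

*Lower bound.* If $F(1/8)$ were finite, (2) would give $w\ge(u+3u^2)/3$, and then $4u^2-\frac{11}3u+1\le0$. This is impossible. Hence, if $x=Z(1/10)$ were finite, we would have $x<1/8$ and

$$\tfrac1{10}=x-x^2F(x)\le x-x^2(1+2x+10x^2+60x^3+392x^4).$$

The right side increases on $[0,1/8]$ and is less than $0.0998$ at $1/8$. So $Z(1/10)$ diverges, and the growth rate is at least $10$. ∎

## 7. The classical case

Put $z_i=q^{\lambda_i}$ and let $q\to1$. Then $(1-q)^{-n}Q^T_c$ tends to a multidimensional Hahn polynomial. Let $\tilde r^{T,S}(c,d)\in\mathbb C(\lambda)$ be the connection coefficients of these polynomials.

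**Theorem D.** Let $T\ne S$. The least $k$ such that every $\tilde r^{T,S}(c,d)$ is a product of rational functions, each depending on at most $k$ linear forms in $\lambda$, is $\kappa-1$.

*Proof.* The limiting factor of a triangle $ijl$ is

$$\frac{L!}{(L-m)!}\,{}_3F_2(-m,m+a+b+1,-x;\,a+1,-L;\,1),$$

with $a=\lambda_j-\lambda_i+2c_{ij}-1$ and $b=\lambda_l-\lambda_j+2c_{jl}-1$. For $\lambda=\tau z$ and $\tau\to\infty$, it tends to $K_m(x,L)$. As in Lemma 3, the Hahn polynomials are therefore independent, $\tilde r$ is the limit of $r$, and $\tilde r(\tau z)\to P(z)$. The limit of Theorem A(1) shows that $k=\kappa-1$ suffices.

For the converse, take $c,d$ and the irreducible factor $G$ of $P=P^{T,S}(c,d)$ from §5. Suppose $\tilde r(c,d)$ is a product of functions of at most $k$ linear forms. Then so is its leading homogeneous part $P$. By (D), $\partial_\omega G=0$ for all $\omega$ in a subspace of codimension at most $k$.

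The substitution $z_i\mapsto1/z_i$, $f_i\mapsto f_i/z_i$ divides $\ell_{ijl}$ by $z_l$. By (4), $P(1/z)$ is therefore a monomial times $P(z)$. The operator $\vartheta=\sum z_i^2\,\partial/\partial z_i$ kills $P(1/z)$, because $\partial_VP=0$. So $\vartheta P/P$ is a polynomial. It follows that $\vartheta G=\psi G$ for a linear form $\psi$.

Applying $\partial_\omega$ gives $2\theta_\omega G=\psi(\omega)G$ for every $\omega$ in the subspace. The Newton polytope of $G$ thus has dimension at most $k$, and so $k\ge\kappa-1$. ∎
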